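\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{thrm}{Theorem}[section]
\newtheorem{lemma}[thrm]{Lemma}
\newtheorem{prop}[thrm]{Proposition}
\newtheorem{cor}[thrm]{Corollary}
\newtheorem{rmrk}[thrm]{Remark}
\newtheorem{conv}[thrm]{Convention}
\numberwithin{equation}{section}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\newcommand{\cL}{\mathcal L}

\title{Extremal black ring horizons with negative cosmological constant\\ and their Killing fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The vacuum extremal horizon equation is studied on $S^1\times S^2$. We prove that it has solutions for every negative cosmological constant, so ring topology does occur among five-dimensional anti-de Sitter near-horizon geometries. The solutions bifurcate from the product of the extremal Kerr horizon with a circle and vary along the circle. There are infinitely many of them with any prescribed volume. We also prove that every solution on $S^1\times S^2$ with negative cosmological constant has exactly one independent Killing symmetry. In particular, no such horizon has two commuting rotational symmetries.

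\medskip
AMS MSC2020: 53C25, 83C57, 58J55
\end{abstract}

\tableofcontents

\section{Introduction}

Let a spacetime with $\Ric=\lambda g$ contain an extremal Killing horizon with closed cross-section $H$. Then $H$ inherits a Riemannian metric $\gamma$ and a one-form $X$ which satisfy \emph{the horizon equation}
\begin{equation}\label{hor}
\Ric_\gamma=\tfrac12X\otimes X-\tfrac12L_X\gamma+\lambda\gamma .
\end{equation}
Conversely, each solution of \eqref{hor} determines an Einstein spacetime, its near-horizon geometry; see the survey \cite{KL2}. The constant $\lambda$ is a positive multiple of the cosmological constant. We call a vector field \emph{a symmetry} if it preserves both $\gamma$ and $X$.

For five-dimensional spacetimes $H$ is a 3-manifold, and a basic question is when it can be a ring, $H=S^1\times S^2$. For $\lambda=0$ it can, since the product of the extremal Kerr horizon with a circle solves \eqref{hor}. All $T^2$-invariant solutions with $\lambda=0$ are classified in \cite{KL1,HI}. For $\lambda>0$ rings were excluded by Khuri and Woolgar \cite{KW}, and further topological restrictions for $\lambda\ge0$ are found in \cite{KWW}. These arguments do not apply when $\lambda<0$. In that case Kunduri and Lucietti \cite{KL1} reduced the $T^2$-invariant problem to an ordinary differential equation of order six and proposed an approximate solution for a small ring. To our knowledge, the existence of an exact ring horizon with $\lambda<0$ has remained open.

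A second question concerns the number of symmetries. Reall \cite{Re} suggested that higher-dimensional black holes may have only one rotational symmetry. Near-horizon geometries of this kind are constructed in \cite{KL3} in spacetime dimension eight and above. In dimension five, the only solutions known to us with fewer than two independent symmetries are quotients of homogeneous spaces.

This paper answers both questions for $\lambda<0$. The first result is the following.

\begin{thrm}\label{main}
There is a continuous family $(\gamma_s,X_s,\lambda_s)$, $0\le s<\varepsilon$, of smooth solutions of \eqref{hor} on $S^1\times S^2$ such that:
\begin{itemize}
\item[a)] for $s=0$ the solution is the product of the extremal Kerr horizon with a circle, and $\lambda_0=0$;
\item[b)] for $s>0$ one has $\lambda_s<0$;
\item[c)] for $s>0$ the space of symmetries is one-dimensional, even on the universal cover.
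\end{itemize}
\end{thrm}

The loss of symmetry cannot be avoided.

\begin{thrm}\label{one}
Every solution of \eqref{hor} on $S^1\times S^2$ with $\lambda<0$ has a one-dimensional space of symmetries. In particular, none of them is $T^2$-invariant.
\end{thrm}

Thus the approximate ring of \cite{KL1} cannot be corrected to a smooth solution with the same symmetry. Combining Theorem~\ref{main} with \cite{KW}, we obtain

\begin{cor}\label{cor}
Equation \eqref{hor} has a solution on $S^1\times S^2$ if and only if $\lambda\le0$. For every $\lambda<0$ and every $v>0$ it has infinitely many pairwise non-isometric solutions of volume $v$.
\end{cor}

One ingredient of our approach resembles an idea used by Ivanov and Stanchev \cite{IS} for $G_2$ structures with closed torsion (see \cite{GFJS} for the Hermitian case). There the Lee form $\theta$ satisfies a soliton equation. On a compact manifold a first eigenfunction provides a potential $f$, and $\theta-df$ turns out to be a parallel symmetry of the structure. Equation \eqref{hor} is also of soliton type. The corresponding splitting of $X$ into a gradient and a part given by a Killing field is a theorem of Dunajski and Lucietti \cite{DL}, recalled below.

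We use this splitting in three ways.
\begin{itemize}
\item It supplies the symmetry in Theorem~\ref{one}, and the weight for the integral identities which exclude a second one.
\item It replaces \eqref{hor} by a system with self-adjoint linearization, to which bifurcation theory applies.
\item It determines the sign of $\lambda_s$. If $\lambda_s$ were non-negative, the Bochner formula would produce a parallel symmetry, and the new solutions have none.
\end{itemize}
The idea that a negative Lichnerowicz mode leads to non-uniform black strings goes back to Gregory and Laflamme \cite{GL} and to Gubser \cite{Gu}. In the present setting such a mode cannot be integrated with $\lambda=0$, so we treat $\lambda$ as one of the unknowns.

\begin{rmrk}
These results concern horizons and their near-horizon geometries. We do not construct asymptotically anti-de Sitter black rings.
\end{rmrk}

\begin{conv}
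Manifolds are connected, and vectors are identified with one-forms by the metric. On $H$ we write $\Delta=\tr\nabla^2$. Integrals over $H$ are taken with respect to the volume form of $\gamma$.
\end{conv}

\section{Preliminaries}

\subsection{The canonical Killing field}

\begin{thrm}[\cite{DL}]\label{DL}
Let $(\gamma,X)$ solve \eqref{hor} on a closed manifold. There is a positive function $\Gamma$, unique up to a constant factor, for which
\[
K=\Gamma X+d\Gamma
\]
is divergence free. The field $K$ is Killing. If $\lambda\le0$, then $K(\Gamma)=0$, so $K$ is a symmetry.
\end{thrm}

Suppose that $K$ is Killing and $K(\Gamma)=0$, and put $f=-\log\Gamma$. Substituting $X=\Gamma^{-1}K+df$ shows that \eqref{hor} is equivalent to
\begin{equation}\label{sol}
\Ric_\gamma+\nabla^2f=\lambda\gamma+\frac{K\otimes K}{2\Gamma^2}+\frac12df\otimes df .
\end{equation}
The next statement is a special case of results in \cite{KW,KWW}. We include the short proof.

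\begin{prop}\label{boch}
Let \eqref{sol} hold on a closed manifold with $b_1>0$, where $K$ is Killing and $K(\Gamma)=0$. Then $\lambda\le0$. If $\lambda=0$, there is a non-zero parallel symmetry.
\end{prop}

\begin{proof}
A non-zero class in $H^1(H,\mathbb R)$ contains a closed form $\eta$ with $\dv(\Gamma\eta)=0$. The weighted Bochner formula and \eqref{sol} give
\[
0=\int_H\Big(|\nabla\eta|^2+\lambda|\eta|^2+\frac{\eta(K)^2}{2\Gamma^2}+\frac12\langle\eta,df\rangle^2\Big)\Gamma .
\]
Hence $\lambda\le0$. If $\lambda=0$, then $\eta$ is parallel, preserves $\Gamma$ and is orthogonal to $K$. Since $K$ is Killing, $[\eta,K]=\nabla_\eta K=-\nabla(\eta(K))=0$. So $\eta$ preserves $X$.
\end{proof}

\subsection{The near-horizon geometry and its invariant tensors}\label{inv}

Let a circle act on $H$ with generator $Y$, and let $K=kY$ for a constant $k$. Let
\[
\sigma=-r^2dt^2+r^{-2}dr^2,\qquad r>0,
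\]
be the two-dimensional anti-de Sitter metric. For a $Y$-invariant function $u$ and a $Y$-invariant symmetric 2-tensor $h$ on $H$, define a tensor on $\{r>0\}\times H$ by
\[
[u,h]=u\,\sigma+h_{ab}\,(dx^a+K^ar\,dt)(dx^b+K^br\,dt).
\]
The tensors $[u,h]$ are exactly the symmetric 2-tensors preserved by the vector fields
\[
Y,\qquad \partial_t,\qquad t\partial_t-r\partial_r,\qquad \tfrac12(t^2+r^{-2})\partial_t-tr\partial_r-r^{-1}K .
\]
Indeed, these fields act transitively on the $(t,r)$-plane. One combination of them vanishes along a given copy of $H$ and boosts its normal plane, which rules out mixed components. We call such tensors \emph{invariant}. In the same way, invariant functions and one-forms correspond to $Y$-invariant functions and one-forms on $H$.

For $\Gamma>0$ and a Riemannian metric $\gamma$, the Lorentzian metric $g=[\Gamma,\gamma]$ has Ricci tensor (cf.\ \cite{KLR,KL2})
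\begin{equation}\label{ric}
\Ric(g)=\Big[-1-\frac12\Delta\Gamma+\frac{|K|^2}{2\Gamma},\ \ \Ric_\gamma-\frac{\nabla^2\Gamma}{\Gamma}+\frac{d\Gamma\otimes d\Gamma}{2\Gamma^2}-\frac{K\otimes K}{2\Gamma^2}\Big].
\end{equation}
Therefore $\Ric(g)=\lambda g$ implies \eqref{sol}, and hence \eqref{hor} with $X=\Gamma^{-1}(K-d\Gamma)$.

Although $g$ is Lorentzian, it is positive definite on invariant tensors:
\[
\langle[u,h],[u',h']\rangle=2\Gamma^{-2}uu'+\langle h,h'\rangle_\gamma .
\]
An invariant vector field $\xi$ is tangent to $H$, and $\dv_g\xi=\Gamma^{-1}\dv_\gamma(\Gamma\xi)$. So we may integrate by parts in the scalar product
\[
(w,w')=\int_H\langle w,w'\rangle\,\Gamma .
\]

Let $\cL=\nabla^*\nabla+\dots$ be the Lichnerowicz Laplacian of $g$, acting on invariant functions, one-forms or symmetric 2-tensors. The components $(u,h)$ are constant along the fields $\partial_r$ and $\partial_t-rK$, which span the normal plane of $H$. Hence $\cL$ is an operator on $H$ with principal part $-\Delta$. It is elliptic and self-adjoint for $(\,,\,)$.

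Write $\delta=-\dv_g$, $\delta^*\xi=\frac12L_\xi g$ and $\beta=\delta+\frac12d\tr$. For every metric,
\begin{equation}\label{bia}
\beta\Ric=0,\qquad \beta g=0,\qquad 2\beta\delta^*\xi=\nabla^*\nabla\xi-\Ric(\xi).
\end{equation}
If $g$ is Ricci flat, then $\cL$ commutes with $d$, $\delta$ and $\tr$, and the linearization of the Ricci tensor is
\begin{equation}\label{lin}
\Ric'(w)=\tfrac12\cL w-\delta^*\beta w .
\end{equation}
These local identities can be found in \cite{Be}, and they hold in any signature.

\section{Symmetries of ring horizons. Proof of Theorem~\ref{one}}

We begin with a weighted identity of Komar type.

\begin{lemma}\label{kom}
Let \eqref{sol} hold, and let $U$ be a Killing field with $U(\Gamma)=0$. Let $\alpha$ be a closed one-form on a compact domain $D\subset H$ with outer unit normal $\nu$. Then
\begin{equation}\label{komar}
\int_D\Big(\lambda\Gamma\,\alpha(U)+\frac{\alpha(K)\langle K,U\rangle}{2\Gamma}\Big)=-\int_{\partial D}\Gamma\,\alpha(\nabla_\nu U).
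\end{equation}
\end{lemma}

\begin{proof}
Since $U$ is Killing and $U(f)=0$, we have $\tr\nabla^2U=-\Ric_\gamma(U)$ and $\nabla_{\nabla f}U=\nabla^2f(U)$. By \eqref{sol},
\[
\nabla^a(\Gamma\nabla_aU)=-\Gamma(\Ric_\gamma+\nabla^2f)(U)=-\lambda\Gamma U-\frac{\langle K,U\rangle}{2\Gamma}K .
\]
Apply $\alpha$ and integrate by parts. The interior term vanishes, because $\nabla U$ is skew-symmetric and $\nabla\alpha$ is symmetric.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{one}]
Take $\Gamma$ and $K$ from Theorem~\ref{DL}. We first check that $K\ne0$. If $K=0$, the contracted Bianchi identity applied to \eqref{sol} shows that $\Delta\Gamma+2\lambda\Gamma$ is constant \cite{KK}. Comparing its values at a maximum and at a minimum of $\Gamma$, and using $\lambda<0$, we find that $\Gamma$ is constant. Then $\Ric_\gamma=\lambda\gamma$, so $\gamma$ has constant negative curvature. This is impossible on $S^1\times S^2$.

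The group preserving $(\gamma,X)$ is compact. It preserves $\Gamma$, by uniqueness, and therefore it preserves $K$. So $K$ is a non-zero central element of its Lie algebra. Suppose that this algebra has dimension at least two. Then a maximal torus has rank at least two, and $K$ lies in its Lie algebra. The rank is exactly two, because $H\ne T^3$.

Consider an effective $T^2$-action on a closed orientable 3-manifold other than $T^3$. Its orbit space is an interval, the action is free over the interior, and the isotropy groups at the two ends are circles \cite{Mo}. These circles coincide when the fundamental group is infinite. Let $Y$ be the $2\pi$-periodic generator of this circle. Its zero set $A$ consists of two closed geodesics. Complete $Y$ to a basis $Y,Z$ of the Lie algebra of $T^2$, and put
\[
J=\int_H\Gamma^{-1}\langle K,Y\rangle .
\]

Let $\eta$ be a $T^2$-invariant closed one-form which is not exact. It takes constant values on $Y$, $Z$ and $K$. We have $\eta(Y)=0$, since $Y$ has zeros. Moreover $\eta(Z)\neq0$, since otherwise $\eta$ would vanish on the orbits and would be exact. Normalize $\eta(Z)=1$.

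Apply \eqref{komar} with $D=H$ and $\alpha=\eta$, first to $U=Z$ and then to $U=Y$:
\[
\lambda\int_H\Gamma+\frac12\eta(K)\int_H\Gamma^{-1}\langle K,Z\rangle=0,\qquad \eta(K)\,J=0 .
\]
As $\lambda\ne0$, the first identity gives $\eta(K)\ne0$. Hence $J=0$.

On $H\setminus A$, let $\alpha$ be the invariant one-form with $\alpha(Y)=1$ and $\alpha(Z)=0$ which vanishes on the normals to the orbits. It is closed, and $\alpha(K)$ is constant. Let $D$ be the complement of the tube of radius $\epsilon$ around $A$. On $\partial D$ the normal $\nu$ points towards $A$, and
\[
|Y|=\epsilon+O(\epsilon^2),\qquad \nabla_\nu Y=-Y/|Y|+O(\epsilon),\qquad |\alpha|=O(\epsilon^{-1}).
\]
So $\alpha(\nabla_\nu Y)=-\epsilon^{-1}+O(1)$. Take $U=Y$ in \eqref{komar} and let $\epsilon\to0$:
\[
\lambda\int_H\Gamma+\frac12\alpha(K)\,J=2\pi\int_A\Gamma>0 .
\]
Since $J=0$, this contradicts $\lambda<0$.
\end{proof}

\section{The Lichnerowicz operator of the extremal Kerr horizon}

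In this section $H=S^2$, with coordinates $x\in[-1,1]$ and $\varphi\in\mathbb R/2\pi\mathbb Z$, and $K=Y=\partial_\varphi$. Consider data of the form
\[
\gamma=2\Big(\frac{dx^2}{B(x)}+B(x)\,d\varphi^2\Big),\qquad \Gamma=\Gamma(x),\qquad B(\pm1)=0,\quad B'(\pm1)=\mp2 .
\]
The conditions on $B$ express smoothness at the poles. The three non-trivial components of \eqref{ric} vanish exactly when
\[
(B\Gamma')'=\frac{4B}{\Gamma}-4,\qquad (\Gamma B')'=-\frac{4B}{\Gamma},\qquad 2\Gamma\Gamma''-(\Gamma')^2=4 .
\]
Adding the first two equations and differentiating the third, we get
\begin{equation}\label{ode}
(B\Gamma)''=-4,\qquad \Gamma'''=0,\qquad (B\Gamma')'=\frac{4B}{\Gamma}-4 .
\end{equation}
The extremal Kerr horizon is the solution
\[
\Gamma_0=1+x^2,\qquad B_0=\frac{2(1-x^2)}{1+x^2}.
\]
We denote its metric by $\gamma_0$ and the Ricci flat metric $[\Gamma_0,\gamma_0]$ by $g_0$. The Gauss curvature of $\gamma_0$ is $2(1-3x^2)(1+x^2)^{-3}$.

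From now on all tensors are also required to be invariant under the reflection $(t,\varphi)\mapsto(-t,-\varphi)$. Equivalently, their components on $H$ are $O(2)$-invariant. The operators of Section~\ref{inv} preserve this condition.

\begin{lemma}\label{low}
For $g_0$, the operator $\cL$ is non-negative on functions, and its kernel consists of the constants. It is positive on one-forms.
\end{lemma}

\begin{proof}
On functions, $\cL u=-\Gamma_0^{-1}\dv(\Gamma_0\nabla u)$. Every $O(2)$-invariant one-form on $S^2$ is the differential of an invariant function, and $\cL$ commutes with $d$.
\end{proof}

\begin{prop}\label{spec}
Let $\cL$ act on invariant symmetric 2-tensors for the metric $g_0$.
\begin{itemize}
\item[a)] The kernel of $\cL$ is spanned by $g_0$.
\item[b)] The lowest eigenvalue of $\cL$ is negative. We write it as $-q_*^2$, with $q_*>0$.
\item[c)] This eigenvalue is simple. Its eigentensor $\psi=[u_*,h_*]$ satisfies $u_*\ne0$ at the poles.
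\end{itemize}
\end{prop}

Part a) is the linearized form of the uniqueness of the axially symmetric horizon \cite{LP,KL1}; see also \cite{CST}. We prove it in the form needed here.

\begin{proof}
Suppose that $\cL w=\mu w$ with $\mu\le0$. Since $\cL$ commutes with $\delta$ and $\tr$, Lemma~\ref{low} shows that
\begin{equation}\label{tt}
\delta w=0,\qquad \tr w\ \text{is constant},\qquad \tr w=0\ \text{ if }\mu<0 .
\end{equation}

\smallskip
a) Clearly $\cL g_0=0$. Let $\cL w=0$. Then $\beta w=0$ by \eqref{tt}, and $\Ric'(w)=0$ by \eqref{lin}. We can write
\[
w=c\,g_0+\delta^*\xi+[\dot\Gamma,\dot\gamma]
\]
with $\dot\gamma$ trace-free. To do so, choose the constant $c$ to remove the mean of the trace of the $H$-component, and take for $\xi$ the gradient of an invariant solution of a Poisson equation on $S^2$.

The first two summands lie in the kernel of $\Ric'$, and hence so does the third. The tensor $\dot\gamma$ is diagonal and trace-free, so it is given by a variation $\dot B$ of $B$. It vanishes at the poles by rotational invariance, and therefore $\dot B=\dot B'=0$ at $x=\pm1$.

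Now linearize \eqref{ode}. The first equation says that $\dot B\Gamma_0+B_0\dot\Gamma$ is an affine function of $x$. This function vanishes at $\pm1$, so
\[
\dot B\,\Gamma_0+B_0\dot\Gamma=0 .
\]
Differentiating at $\pm1$ gives $\dot\Gamma(\pm1)=0$. The second equation then yields $\dot\Gamma=e(1-x^2)$ for a constant $e$, and so $\dot B(0)=-2e$. At $x=0$ the third equation becomes
\[
2\dot B(0)+2\dot\Gamma''(0)=4\dot B(0)-8\dot\Gamma(0),\qquad\text{that is,}\qquad -8e=-16e .
\]
Hence $e=0$ and $w=cg_0+\delta^*\xi$. Finally, \eqref{bia} gives $0=2\beta w=\cL\xi$, so $\xi=0$ by Lemma~\ref{low}.

\smallskip
b) We test $\cL$ on $P=[\Gamma_0,0]$, the part of $g_0$ normal to $H$. It satisfies $\tr P=2$ and $\delta P=\Gamma_0^{-1}d\Gamma_0$. Rescaling $\Gamma$ in \eqref{ric} shows that the first component of $\Ric'(P)$ is
\[
-\frac12\Delta\Gamma_0-\frac{|K|^2}{2\Gamma_0}.
\]
Integrating the first component of $\Ric(g_0)=0$ gives $\int\Gamma_0^{-1}|K|^2=2\,\mathrm{Area}(\gamma_0)$. Therefore
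\[
(\Ric'(P),P)=-2\,\mathrm{Area}(\gamma_0).
\]
By \eqref{lin},
\[
(\cL P,P)=2(\Ric'(P),P)+2(\delta P,\delta P)=\int_{S^2}\Big(\frac{2|d\Gamma_0|^2}{\Gamma_0}-4\Big).
\]
This is negative, because
\[
\frac{|d\Gamma_0|^2}{\Gamma_0}=\frac{4x^2(1-x^2)}{(1+x^2)^2}\le1 .
\]

\smallskip
c) Let $w=[u,h]$ be an eigentensor with negative eigenvalue, and let $p$ be a pole. It is enough to show that $u(p)=0$ implies $w=0$.

By rotational invariance, $h(p)$ is a multiple of $\gamma_0$. So $u(p)=0$ and $\tr w=0$ give $w(p)=0$. The tensor $w$ is real analytic, since it solves an elliptic system with analytic coefficients. Suppose that $w\neq0$. Let $(u_d,h_d)$ be the first non-zero term, of degree $d\ge1$, of its Taylor series in a complex normal coordinate $y$ centred at $p$.

The principal part of $\cL$ is $-\Delta$, so $u_d$ is a harmonic polynomial. It is rotation invariant and has positive degree, hence $u_d=0$. The leading terms of \eqref{tt} now say that $h_d$ is trace-free and divergence free for the flat metric. Thus
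\[
h_d=\mathrm{Re}\,(c\,y^d\,dy^2),\qquad c\in\mathbb C .
\]
This tensor is rotation invariant only if $c=0$, which contradicts the choice of $d$.
\end{proof}

\section{Non-uniform ring horizons. Proof of Theorem~\ref{main}}

We use the theorem of Crandall and Rabinowitz \cite{CR} in the following form. Let $\Psi(q,\mathbf x)$ be a smooth map between Banach spaces, depending on a real parameter $q$, with $\Psi(q,0)=0$. Suppose that $D=D_{\mathbf x}\Psi(q_*,0)$ has kernel $\mathbb R\mathbf x_0$ and closed range of codimension one. Suppose also that $\partial_qD_{\mathbf x}\Psi(q_*,0)\mathbf x_0$ is not in that range. Then there is a smooth curve of zeros $(q_s,\mathbf x_s)$ with $q_0=q_*$ and $\mathbf x_s=s\mathbf x_0+O(s^2)$.

\subsection{The bifurcation}

For $q>0$, let $H_q=S^2\times\mathbb R/(2\pi q^{-1})\mathbb Z$. We write $z$ for the coordinate on the circle and put $\zeta=qz\in\mathbb R/2\pi\mathbb Z$. We consider invariant tensors which are also preserved by $z\mapsto-z$. A symmetric 2-tensor then has the form
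\[
w=w'+\xi'\odot dz+w''dz^2 .
\]
Here $w'$, $\xi'$ and $w''$ are a symmetric 2-tensor, a one-form and a function of the kind considered in the previous section, depending on $\zeta$. The components $w'$ and $w''$ are even in $\zeta$, and $\xi'$ is odd.

We describe these tensors by their components on $H_q$, viewed as functions of $\zeta$. This identifies the corresponding H\"older spaces $\mathcal C^{j,\alpha}$ for all $q$ and for all values of the constant $k$ in $K=k\partial_\varphi$.

Let $\mathcal X\subset\mathcal C^{2,\alpha}$ be the orthogonal complement of $g_0$ and $dz^2$. For $k$ near $1$ and small $w\in\mathcal X$, put
\[
\bar g=[\Gamma_0,\gamma_0+dz^2],\qquad g=\bar g+w,
\]
where the brackets are formed with $K=k\partial_\varphi$. Using the Bianchi gauge version of DeTurck's trick \cite{De,Bi}, define
\[
\Psi(q;w,k,\lambda)=\Ric(g)-\lambda g+\delta_g^*\beta_{\bar g}\,g\ \in\ \mathcal C^{0,\alpha}.
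\]
This map is smooth, and $\Psi(q;0,1,0)=0$ for every $q$.

By \eqref{lin} and \eqref{ric}, the derivative of $\Psi$ at $(0,1,0)$ is
\begin{equation}\label{der}
(\dot w,\dot k,\dot\lambda)\longmapsto\tfrac12\cL_q\dot w+\dot k\,T-\dot\lambda\,(g_0+dz^2),\qquad
T=\Big[\frac{|Y|^2}{\Gamma_0},\,-\frac{Y\otimes Y}{\Gamma_0^2}\Big].
\end{equation}
The gauge term does not contribute to $T$, since $\beta_{\bar g}\bar g=0$ for all $k$. The operator $\cL_q$ is the Lichnerowicz Laplacian of the product $g_0+dz^2$. It acts on each of $w'$, $\xi'$ and $w''$ as $\cL-q^2\partial_\zeta^2$.

Take $q=q_*$ and expand in Fourier series in $\zeta$. The frequency $j$ contributes the operator $\cL+j^2q_*^2$. By Lemma~\ref{low} and Proposition~\ref{spec},
\[
\ker\cL_{q_*}=\mathrm{span}\{\,g_0,\ dz^2,\ \psi\cos\zeta\,\}.
\]
The range of $\cL_{q_*}$ is the orthogonal complement of this space. The tensors $T$ and $g_0+dz^2$ do not depend on $\zeta$, so they are orthogonal to $\psi\cos\zeta$. Furthermore,
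\[
(T,dz^2)=0,\qquad (T,g_0)=\int\frac{|Y|^2}{\Gamma_0}>0,\qquad (g_0+dz^2,dz^2)>0 .
\]

Suppose that the right-hand side of \eqref{der} vanishes. Pairing it with $dz^2$ gives $\dot\lambda=0$, and pairing it with $g_0$ then gives $\dot k=0$. So at $q=q_*$ the kernel of \eqref{der} is spanned by $(\psi\cos\zeta,0,0)$. The same three relations show that its range is the orthogonal complement of $\psi\cos\zeta$.

The $q$-derivative of \eqref{der} sends the kernel element to $q_*\psi\cos\zeta$, which is not in the range. Hence we obtain a curve of zeros $(q_s;w_s,k_s,\lambda_s)$ of $\Psi$ through $(q_*;0,1,0)$, with
\begin{equation}\label{exp}
w_s=s\,\psi\cos\zeta+O(s^2)\qquad\text{in }\mathcal C^{2,\alpha}.
\end{equation}
By elliptic regularity, the metrics $g_s=\bar g+w_s=[\Gamma_s,\gamma_s]$ are smooth and depend continuously on $s$ in $C^\infty$.

\begin{lemma}
For small $s$ one has $\Ric(g_s)=\lambda_sg_s$.
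\end{lemma}

\begin{proof}
Let $\xi=\beta_{\bar g}g_s$. Applying $\beta_{g_s}$ to $\Psi=0$ and using \eqref{bia}, we get
\[
\nabla^*\nabla\xi-\Ric(\xi)=0
\]
for the metric $g_s$. The form $\xi$ can be written as $\xi'+\xi''dz$, where the function $\xi''$ is odd in $\zeta$. At $s=0$ the operator above acts on $\xi'$ and $\xi''$ as $\cL-q_*^2\partial_\zeta^2$. It is invertible by Lemma~\ref{low}, since an odd function has no constant Fourier mode. Invertibility persists for small $s$. Hence $\xi=0$.
\end{proof}

Put $K_s=k_s\partial_\varphi$ and $X_s=\Gamma_s^{-1}(K_s-d\Gamma_s)$. By \eqref{ric}, the triple $(\gamma_s,X_s,\lambda_s)$ solves \eqref{hor} on $S^1\times S^2$. This proves part a) of Theorem~\ref{main}.

\subsection{The symmetries and the sign of the cosmological constant}

\begin{proof}[Proof of part c)]
We work on the universal cover $\mathbb R\times S^2$. Choose a point at which the Gauss curvature of $\gamma_0$ and its differential are both non-zero. At this point the Ricci tensor of $\gamma_0+dz^2$ has a simple eigenvalue. The gradient of the scalar curvature is non-zero there and does not lie in the corresponding eigenline. Both properties hold for $\gamma_s$ when $s$ is small.

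If a Killing field vanishes at this point, its derivative annihilates these two independent directions. In dimension three such a field is zero. Moreover, every Killing field is tangent to the level sets of the scalar curvature. So the Lie algebra of symmetries has dimension at most two.

Suppose that it has dimension two, with basis $K_s,U$. The flow of $K_s$ is periodic, so $\mathrm{ad}\,K_s$ is semisimple with purely imaginary eigenvalues. One eigenvalue is zero, hence both are, and $[K_s,U]=0$. Therefore $U$ is tangent to the line $\ell=\mathbb R\times\{p\}$, where $p$ is a pole, because $\ell$ is a component of the zero set of $K_s$.

The line $\ell$ is a geodesic, so $|U|$ is constant along it. If this constant were zero, $U$ would be an infinitesimal rotation about $\ell$, that is, a multiple of $K_s$. So $U$ has no zeros on $\ell$. Since $U$ preserves $|X_s|$, this function is constant on $\ell$.

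On $\ell$ we have $X_s=-d\log\Gamma_s$. This form vanishes at $\zeta=0$, by the rotational and reflection symmetries. On the other hand, \eqref{exp} gives
\[
\Gamma_s|_\ell=2+s\,u_*(p)\cos\zeta+O(s^2)
\]
in $C^2$, and $u_*(p)\ne0$ by Proposition~\ref{spec}. So $X_s\neq0$ at $\zeta=\pi/2$ for small $s\ne0$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of part b)]
Proposition~\ref{boch} gives $\lambda_s\le0$. If $\lambda_s=0$, it also gives a non-zero parallel symmetry. Such a field has no zeros, so it is not a multiple of $K_s$. For $s>0$ this contradicts part c). The proof of Theorem~\ref{main} is complete.
\end{proof}

\subsection{Proof of Corollary~\ref{cor}}

\begin{proof}
There is no solution with $\lambda>0$ by \cite{KW}, and $s=0$ gives one with $\lambda=0$. Now fix $\lambda<0$ and $v>0$.

Multiplying $\gamma$ by a constant $c>0$, with the one-form $X$ unchanged, divides the constant in \eqref{hor} by $c$. So for $s>0$ the pair $((\lambda_s/\lambda)\gamma_s,X_s)$ solves \eqref{hor} with the given $\lambda$. Its volume $v(s)$ is positive and continuous in $s$, and $v(s)\to0$ as $s\to0$.

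For every large integer $j$ we can therefore choose $s_j>0$ with $v(s_j)=v/j$, in such a way that $s_j\to0$. The $j$-fold cyclic cover of this solution lives on $S^1\times S^2$ and has volume $v$. Since $\lambda_{s_j}/\lambda\to0$, the maximum of its scalar curvature tends to infinity with $j$. Hence infinitely many of these solutions are pairwise non-isometric.
\end{proof}

\begin{rmrk}
Our construction does not produce horizons with a single symmetry when $\lambda=0$. On $S^1\times S^2$ the solutions above lose the parallel symmetry of Proposition~\ref{boch} only because $\lambda$ becomes negative. We do not know whether every solution of \eqref{hor} on $S^3$ with $\lambda=0$ is $T^2$-invariant.
\end{rmrk}

\end{document}
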